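\documentclass{article}

\usepackage{fullpage,amsthm,amsmath,amssymb}

\title{Optimal stability estimates for the moment measure problem\\ in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We find the exact order of the modulus of continuity of the solution to the moment measure
problem, when the prescribed measure has bounded support and is perturbed in total variation.
A perturbation of size $\varepsilon$ changes the solution by $O(\varepsilon\log(1/\varepsilon))$
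in $L^1$ with the weight $1+|x|$. No regularity of the measures is assumed.
For the toric K\"ahler--Einstein equation the logarithm disappears: the solution is a Lipschitz
function of the convex body.
\\
\\
{\bf 2020 MSC.} Primary: 35J96; Secondary: 35B35, 49Q22, 52A40
\\
\\
{\bf Keywords:} Moment measures, quantitative stability, toric K\"ahler--Einstein equation,
Brascamp--Lieb inequality

\section{Introduction}

Several existence theorems are known for Monge--Amp\`ere equations whose right-hand side is
the exponential of the unknown function. The basic example is the toric K\"ahler--Einstein equation
\begin{equation}\label{KE}
\det D^2\Phi=|K|\,e^{-\Phi}\quad\mbox{in }\R^n,\qquad \nabla\Phi(\R^n)={\rm int}\,K,
\end{equation}
where $K$ is a convex body with barycenter at the origin and $|K|$ is its volume. It was solved by
Wang and Zhu \cite{WZ} for the polytopes of toric Fano manifolds, and by Berman and Berndtsson
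\cite{BB} for all such bodies.

Equation (\ref{KE}) is a particular case of the {\it moment measure problem}: given a probability
measure $\mu$ on $\R^n$, find a convex function $\Phi$ such that
\begin{equation}\label{MM}
(\nabla\Phi)_\#\big(e^{-\Phi}dx\big)=\mu .
\end{equation}
Cordero-Erausquin and Klartag \cite{CK} solved (\ref{MM}) for every $\mu$ which has barycenter at
the origin and is not concentrated on a hyperplane. Another proof is due to Santambrogio \cite{Sa}.
The solution is unique up to a translation, and we denote by $\Phi_\mu$ the one for which
$\int x\,e^{-\Phi}dx=0$. Klartag \cite{Kl} showed that $\Phi_\mu$ depends continuously on $\mu$
as long as the supports stay in a fixed ball.

His proof uses compactness and gives no rate. The question of quantitative stability was raised
by Delalande and Farinelli \cite{DF}, who treated a regularized problem. Estimates for
(\ref{MM}) itself were obtained by Machado and Ramos \cite{MR}, from a stable form of the
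Brascamp--Lieb inequality, and by Bonnet and Rubinstein \cite{BR}, in connection with a numerical
method. Both works rest on the variational characterization of $\Phi_\mu$. Strong concavity of a
functional bounds the {\it square} of the distance between its maximizers by the distance between
the data, so this approach leads naturally to the H\"older exponent $1/2$. We know of no earlier
estimate with a larger exponent, even for (\ref{KE}).

\smallskip
This paper determines the true rate for perturbations measured in total variation.
Let $\cM(r,R)$ be the class of probability measures $\mu$ on $\R^n$ such that
\[
{\rm supp}\,\mu\subset\{|y|\le R\},\qquad \int y\,d\mu=0,\qquad
\int|y\cdot e|\,d\mu\ge r\quad\mbox{for all }|e|=1 .
\]
Every compactly supported measure covered by the theorem of \cite{CK} belongs to such a class with
$r>0$. We put
\[
\cD(\mu,\nu)=\int_{\R^n}(1+|x|)\,\big|e^{-\Phi_\mu}-e^{-\Phi_\nu}\big|\,dx,\qquad
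\|\mu-\nu\|=|\mu-\nu|(\R^n),
\]
and prove that
\begin{equation}\label{I1}
\cD(\mu,\nu)\le C(n,r,R)\,\|\mu-\nu\|\,\log\frac{4}{\|\mu-\nu\|}
\end{equation}
for all $\mu,\nu\in\cM(r,R)$. The measures may be singular, and their supports may be different and
disconnected. The order of the right-hand side of (\ref{I1}) is the best possible in every dimension.

\smallskip
Section 2 contains the known facts that we need and a variance inequality. In Section 3 we
linearize (\ref{MM}) at a measure with finite support, which gives an equation on a weighted graph.
The main step is made in Section 4. There the solution of the adjoint equation is bounded
pointwise in terms of the Legendre transform of $\Phi_\mu$, with a constant independent of the number,
positions and masses of the atoms. The reason behind this bound is that the Legendre transform,
which generates the dilations of $\Phi_\mu$, is a supersolution away from a fixed cube.

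Inequality (\ref{I1}) and its optimality are established in Section 5. In Section 6 we remove the
logarithm for densities bounded below on convex supports. In particular, the solutions $\Phi_K$ and
$\Phi_L$ of (\ref{KE}) for two convex bodies satisfy, on any ball $B$ and for any $k$,
\begin{equation}\label{I2}
\|\Phi_K-\Phi_L\|_{C^k(B)}\le C\,|K\triangle L| .
\end{equation}
The constant depends on the bodies only through their inner and outer radii. It follows from
(\ref{I2}) that, for equation (\ref{KE}), the exponent $2/3$ is admissible in the Wasserstein distance $W_1$.

\section{Auxiliary assertions}

Throughout, $B(y,s)$ is the closed ball with center $y$ and radius $s$, $B_s=B(0,s)$, and $\Phi^*$
is the Legendre transform of $\Phi$. The letters $c$ and $C$ stand for positive constants which
depend only on $n,r,R$, unless stated otherwise.

The theorem of Cordero-Erausquin and Klartag \cite{CK} reads as follows. If a probability measure
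$\mu$ has barycenter at the origin and is not concentrated on a hyperplane, then (\ref{MM}) has a
convex solution $\Phi:\R^n\to\R\cup\{+\infty\}$ which is lower semicontinuous and is continuous
outside a set of zero $\cH^{n-1}$-measure. Such a solution is unique up to a translation.
For $\mu\in\cM(r,R)$ we have $|\nabla\Phi_\mu|\le R$ almost everywhere in the domain of $\Phi_\mu$.
Every boundary point of this domain would be a point of discontinuity. Hence $\Phi_\mu$ is finite and
$R$-Lipschitz on $\R^n$.

We use two results of Klartag \cite[Lemma 2.3 and Proposition 2.1]{Kl}. First, there are
$\alpha,\beta>0$, depending only on $n,r,R$, such that
\begin{equation}\label{growth}
\alpha|x|-\beta\le\Phi_\mu(x)\le R|x|+\beta\qquad\mbox{for all }x\in\R^n,\ \mu\in\cM(r,R).
\end{equation}
Second, if $\mu_j\to\mu$ weakly in $\cM(r,R)$, then $\Phi_{\mu_j}\to\Phi_\mu$ pointwise.
By (\ref{growth}) and dominated convergence, we then have
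\begin{equation}\label{cont}
\cD(\mu_j,\mu)\to0 .
\end{equation}

We also need the Poincar\'e inequality for a log-concave probability measure $\sigma$ (see \cite{Bo}):
\begin{equation}\label{Poinc}
\Var_\sigma g\le p_\sigma^2\int|\nabla g|^2d\sigma,\qquad p_\sigma^2=C_0\int|x|^2d\sigma ,
\end{equation}
where $C_0$ is an absolute constant.

The following lemma is the Brascamp--Lieb inequality \cite{BL} with a remainder term. For
estimates of this kind see \cite{Co} and \cite{MR}. We give the short proof, by H\"ormander's
$L^2$ method, of the version needed below.

\begin{lemma}\label{L1}
Let $W$ be a smooth convex function on $\R^n$ such that $d\sigma=e^{-W}dx$ is a probability
measure. Let $f$ and $\gamma\ge0$ be smooth bounded functions satisfying
\begin{equation}\label{hyp}
(X\cdot\nabla f)^2\le\gamma\;D^2W(X,X)\qquad\mbox{at every point and for all }X\in\R^n .
\end{equation}
Then
\begin{equation}\label{BL1}
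\Var_\sigma f\le\int\gamma\,d\sigma .
\end{equation}
If, in addition, $|\nabla W|\le R$, then
\begin{equation}\label{BL2}
\inf_{a\in\R^n}\Var_\sigma(f+a\cdot\nabla W)\le\big(\sqrt n+Rp_\sigma\big)^2
\Big(\int\gamma\,d\sigma-\Var_\sigma f\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\int f\,d\sigma=0$. Put $A\chi=\Delta\chi-\nabla W\cdot\nabla\chi$.
For $\chi\in C_0^\infty(\R^n)$, integration by parts gives
\[
\int fA\chi\,d\sigma=-\int\nabla f\cdot\nabla\chi\,d\sigma,\qquad
\int(A\chi)^2d\sigma=\int\big(|D^2\chi|^2+D^2W(\nabla\chi,\nabla\chi)\big)d\sigma ,
\]
where $|D^2\chi|$ is the Hilbert--Schmidt norm. By (\ref{hyp}),
$2\nabla f\cdot\nabla\chi+D^2W(\nabla\chi,\nabla\chi)\ge-\gamma$. Therefore
\[
\int(f-A\chi)^2d\sigma\ge\int f^2d\sigma-\int\gamma\,d\sigma+\int|D^2\chi|^2d\sigma .
\]
The functions $A\chi$ are dense among the functions in $L^2(\sigma)$ with zero mean (see \cite{CFM}).
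Choosing $\chi_j$ with $A\chi_j\to f$, we get
\begin{equation}\label{BL3}
\limsup_{j\to\infty}\int|D^2\chi_j|^2d\sigma\le\int\gamma\,d\sigma-\Var_\sigma f ,
\end{equation}
which proves (\ref{BL1}). Let now $|\nabla W|\le R$ and $a_j=\int\nabla\chi_j\,d\sigma$. Then
\[
A\chi_j+a_j\cdot\nabla W=\Delta\chi_j-\nabla W\cdot(\nabla\chi_j-a_j).
\]
By (\ref{Poinc}), applied to the first derivatives of $\chi_j$, the norm of this function in $L^2(\sigma)$
is at most $(\sqrt n+Rp_\sigma)\|D^2\chi_j\|_{L^2(\sigma)}$. Together with (\ref{BL3}), this gives (\ref{BL2}).
\end{proof}

\section{Linearization in the case of a finite support}

Let $y_1,\dots,y_N$ be distinct points whose convex hull contains the origin in its interior.
For $v\in\R^N$ we set
\[
\Phi_v(x)=\max_i\,(x\cdot y_i-v_i),\qquad V_i=\{x:\Phi_v(x)=x\cdot y_i-v_i\},\qquad
d\rho=e^{-\Phi_v}dx,\qquad m_i(v)=\rho(V_i).
\]
The image of $\rho$ under $\nabla\Phi_v$ is $\sum m_i(v)\delta_{y_i}$, and
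$\sum m_i(v)y_i=\int\nabla\Phi_v\,d\rho=0$. Let $\cO$ be the open set of those $v$ for which all
$m_i(v)$ are positive. For $v\in\cO$ we have $v_i=\Phi_v^*(y_i)$.

We identify a vector $f\in\R^N$ with the step function equal to $f_i$ in the interior of $V_i$.
In particular, the vector $(a\cdot y_i)_i$ is identified with $a\cdot\nabla\Phi_v$, and $v$ with
$x\cdot\nabla\Phi_v-\Phi_v$. For $i\ne j$ put
\[
c_{ij}=\frac1{|y_i-y_j|}\int_{V_i\cap V_j}e^{-\Phi_v}\,d\cH^{n-1},
\]
and introduce the symmetric forms
\[
\cE(f,g)=\sum_{i<j}c_{ij}(f_i-f_j)(g_i-g_j),\qquad Q(f,g)=\cE(f,g)-\int fg\,d\rho .
\]

The first part of the next lemma is the usual differentiation formula of semi-discrete
transport (compare \cite{KMT} and, for moment measures, \cite{BR}). The two identities in the
second part reflect the behaviour of the problem under translations and dilations.

\begin{lemma}\label{L2}
The map $v\mapsto m(v)$ is of class $C^1$ on $\cO$, and
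\begin{equation}\label{Dm}
\sum_i f_i\,\big(Dm(v)w\big)_i=-Q(w,f)\qquad\mbox{for all }w,f\in\R^N .
\end{equation}
Moreover, for $v\in\cO$, $a\in\R^n$ and $f\in\R^N$,
\begin{equation}\label{ident}
Q(a\cdot\nabla\Phi_v,f)=0,\qquad Q(v,f)=\int(\Phi_v-n)f\,d\rho .
\end{equation}
\end{lemma}

\begin{proof}
(i) {\it Differentiability.} For $v\in\cO$ no three of the functions $x\cdot y_i-v_i$ coincide on a
hyperplane. Otherwise one of them would be a convex combination of the other two, and its cell
would lie in that hyperplane. Thus every set $V_i\cap V_j\cap V_k$ with distinct indices is
$\cH^{n-1}$-null. Since $e^{-\Phi_v}$ decays exponentially, locally uniformly in $v$, dominated
convergence shows that $c_{ij}$ is continuous on $\cO$.

We have
\[
m_i(v)=e^{v_i}\int_{V_i}e^{-x\cdot y_i}dx,\qquad
V_i=\{x:\ x\cdot(y_j-y_i)\le v_j-v_i\ \mbox{ for all }j\ne i\}.
\]
The integral depends only on the differences $v_j-v_i$. Slicing $V_i$ by the hyperplanes orthogonal to
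$y_j-y_i$, we obtain
\[
\frac{\partial m_i}{\partial v_j}=c_{ij}\quad(j\neq i),\qquad
\frac{\partial m_i}{\partial v_i}=m_i-\sum_{j\ne i}c_{ij} ,
\]
which is (\ref{Dm}).

(ii) {\it The identities.} The outer unit normal to $V_i$ on $V_i\cap V_j$ is
$e_{ij}=(y_j-y_i)/|y_j-y_i|$, and $x\cdot(y_j-y_i)=v_j-v_i$ there. The divergence theorem in
$V_i$, applied to the fields $a\,e^{-\Phi_v}$ and $x\,e^{-\Phi_v}$, gives
\[
\sum_{j\ne i}c_{ij}\,a\cdot(y_j-y_i)=-m_i\,a\cdot y_i,\qquad
\sum_{j\ne i}c_{ij}(v_j-v_i)=\int_{V_i}(n-x\cdot y_i)\,d\rho=\int_{V_i}(n-\Phi_v)\,d\rho-m_iv_i .
\]
Multiplying by $-f_i$ and summing over $i$, we get (\ref{ident}).
\end{proof}

Suppose now that $\mu\in\cM(r,R)$ has support $\{y_1,\dots,y_N\}$, and let $v_i=\Phi_\mu^*(y_i)$.
Then $\Phi_\mu\ge\Phi_v$, with equality wherever $\nabla\Phi_\mu$ is one of the $y_i$, that is,
almost everywhere. Hence $\Phi_\mu=\Phi_v$ and $v\in\cO$. Until the end of Section 4 we keep this $v$
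and write $\Phi$ for $\Phi_\mu$. Thus $\rho$ is a probability measure, and
\begin{equation}\label{mom}
\int x\,d\rho=0,\qquad\int\nabla\Phi\,d\rho=0,\qquad\int x\otimes\nabla\Phi\,d\rho=I .
\end{equation}

Define $U\in\R^N$ and a function $P$ on $\R^n$ by
\[
U_i=\Phi^*(y_i)+\beta+1,\qquad P=\Phi-n-\beta-1 .
\]
Since $v_i\ge-\Phi(0)$ and $v=x\cdot\nabla\Phi-\Phi$, it follows from (\ref{growth}) and (\ref{ident}) that
\begin{equation}\label{U}
1\le U(x)\le R|x|+2\beta+1,\qquad Q(U,f)=\int Pf\,d\rho\quad\mbox{for all }f\in\R^N .
\end{equation}
By (\ref{growth}), we can fix a cube $\Omega=[-\ell,\ell]^n$, with $\ell$ depending only on $n,r,R$,
such that
\begin{equation}\label{P}
P(x)\ge c\,(1+|x|)-C\,{\bf 1}_\Omega(x)\qquad\mbox{on }\R^n .
\end{equation}
On $\Omega$ the density of $\rho$ lies between $c$ and $C$.

We need two lower bounds for $\cE$ whose constants do not depend on the atoms of $\mu$.
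The use of the Brascamp--Lieb inequality for bounds of this type is due to Delalande and
M\'erigot \cite{DM}. Variance inequalities on small cubes appear in the work of Letrouit and M\'erigot \cite{LM}.

\begin{lemma}\label{L3}
If $f\in\R^N$ satisfies $\int f\,d\rho=0$ and $\int f\,\nabla\Phi\,d\rho=0$, then
\begin{equation}\label{gap}
Q(f,f)\ge c\int f^2d\rho .
\end{equation}
If $f\in\R^N$ is arbitrary and the set $E=\{x\in\Omega:f(x)\ne0\}$ has volume $|E|\le|\Omega|/4$, then
\begin{equation}\label{FK}
\int_\Omega f^2dx\le C\,|E|^{1/n}\,\cE(f,f).
\end{equation}
\end{lemma}

\begin{proof}
(i) {\it Smoothing.} Let $S_{ij}$ be the restriction of $\cH^{n-1}$ to $V_i\cap V_j$. In the sense
of distributions,
\[
D^2\Phi=\sum_{i<j}|y_j-y_i|\;e_{ij}\otimes e_{ij}\;S_{ij},\qquad
\nabla f=\sum_{i<j}(f_j-f_i)\,e_{ij}\,S_{ij}.
\]
The measure
\[
\Gamma=\sum_{i<j}\frac{(f_j-f_i)^2}{|y_j-y_i|}\,S_{ij}
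\]
satisfies $\int e^{-\Phi}d\Gamma=\cE(f,f)$. Denote by $\Phi_\delta$, $f_\delta$, $\gamma_\delta$ the
convolutions of $\Phi$, $f$, $\Gamma$ with a smooth probability density supported in $B_\delta$,
where $0<\delta<1$. The functions $f_\delta$ and $\gamma_\delta$ are bounded,
$|\Phi_\delta-\Phi|\le R\delta$, and $|\nabla\Phi_\delta|\le R$. By the Schwarz inequality,
\begin{equation}\label{Sch}
(X\cdot\nabla f_\delta)^2\le\gamma_\delta\;D^2\Phi_\delta(X,X).
\end{equation}

(ii) {\it Proof of} (\ref{gap}). Apply (\ref{BL2}) to $f_\delta$, $\gamma_\delta$ and
$W=\Phi_\delta+{\rm const}$. By (\ref{growth}), $p_\sigma\le C$. As $\delta\to0$, the functions
$f_\delta$ and $\nabla\Phi_\delta$ converge boundedly and almost everywhere to $f$ and $\nabla\Phi$,
while $\int\gamma_\delta\,d\sigma\to\cE(f,f)$. The left-hand side of (\ref{BL2}) is the minimum
of a quadratic polynomial in $a$. Its coefficients converge, and the limiting quadratic part is the
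covariance matrix of $\mu$, which is positive definite. Hence
\[
\inf_{a}\Var_\rho(f+a\cdot\nabla\Phi)\le C\,\big(\cE(f,f)-\Var_\rho f\big).
\]
Under the orthogonality conditions of the lemma this is (\ref{gap}).

(iii) {\it Proof of} (\ref{FK}). We may assume that $|E|>0$. Divide $\Omega$ into equal cubes $q$
whose side $h$ satisfies
\[
(4|E|)^{1/n}\le h\le2\,(4|E|)^{1/n}.
\]
Fix $q$, and let $\Theta$ be a smooth convex function which vanishes on $q$ and is positive outside $q$.
By (\ref{Sch}), inequality (\ref{BL1}) applies to $f_\delta$ with $\gamma=h\gamma_\delta$ and
$W=\Phi_\delta/h+k\Theta+{\rm const}$. Let $k\to\infty$. Since the oscillation of
$\Phi_\delta/h$ on $q$ is at most $R\sqrt n$, we obtain
\[
\int_q(f_\delta-\Pi f_\delta)^2dx\le e^{R\sqrt n}\,h\int_q\gamma_\delta\,dx ,
\]
where $\Pi$ replaces a function by its Lebesgue mean on each cube. Summing over $q$ and letting
$\delta\to0$, we find
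\[
\int_\Omega(f-\Pi f)^2dx\le Ch\,\Gamma(\Omega+B_1)\le Ch\,\cE(f,f).
\]
On the other hand,
\[
\int_\Omega(\Pi f)^2dx=\sum_qh^{-n}\Big(\int_qf\,dx\Big)^2\le h^{-n}|E|\int_\Omega f^2dx
\le\frac14\int_\Omega f^2dx .
\]
The last two inequalities give (\ref{FK}).
\end{proof}

\section{An auxiliary pointwise estimate}

This section deals with the adjoint equation. We use the truncation and duality method of
De Giorgi and Stampacchia \cite{St}. Since (\ref{FK}) is available only on $\Omega$, the
solution is truncated at multiples of $U$ rather than at constant levels.

\begin{lemma}\label{L4}
Let $\theta$ be a measurable function on $\R^n$ such that
\[
|\theta(x)|\le1+|x|,\qquad\int\theta\,d\rho=0,\qquad\int\theta\,\nabla\Phi\,d\rho=0 .
\]
Then there is $\eta\in\R^N$ satisfying
\begin{equation}\label{adj}
Q(\eta,f)=\int\theta f\,d\rho\qquad\mbox{for all }f\in\R^N
\end{equation}
and
\begin{equation}\label{point}
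|\eta_i|\le C\,U_i,\qquad i=1,\dots,N .
\end{equation}
\end{lemma}

\begin{proof}
(i) {\it Existence.} Let $H\subset\R^N$ be the orthogonal complement, with respect to $L^2(\rho)$, of the
vectors $b+a\cdot\nabla\Phi$. By (\ref{gap}), there is $\eta\in H$ which satisfies (\ref{adj}) for all
$f\in H$. For $f=b+a\cdot\nabla\Phi$ both sides of (\ref{adj}) vanish, by (\ref{ident}), the
equality $Q(\eta,1)=-\int\eta\,d\rho$ and the assumptions on $\theta$. So (\ref{adj}) holds for all $f$.
Taking $f=\eta$ and using (\ref{gap}) and (\ref{growth}), we get
\begin{equation}\label{eta2}
\int\eta^2d\rho\le C .
\end{equation}

(ii) {\it An energy inequality.} For $s>0$ put $z=z_s=(\eta-sU)_+$. Since
$(a_+-b_+)^2\le(a-b)(a_+-b_+)$ for real $a$ and $b$, we have $Q(z,z)\le Q(\eta-sU,z)$. By (\ref{adj}),
(\ref{U}) and (\ref{P}), there is $s_0=s_0(n,r,R)$ such that
\begin{equation}\label{up}
Q(z,z)\le\int(\theta-sP)\,z\,d\rho\le Cs\int_\Omega z\,dx\qquad\mbox{for }s\ge s_0 .
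\end{equation}
Next, the discrete Picone identity
\[
(z_i-z_j)^2-(U_i-U_j)\Big(\frac{z_i^2}{U_i}-\frac{z_j^2}{U_j}\Big)
=U_iU_j\Big(\frac{z_i}{U_i}-\frac{z_j}{U_j}\Big)^2
\]
shows that $Q(z,z)\ge Q(U,z^2/U)$. Hence, again by (\ref{U}) and (\ref{P}),
\begin{equation}\label{low}
Q(z,z)\ge\int\frac PU\,z^2d\rho\ge c\int z^2d\rho-C\int_\Omega z^2dx .
\end{equation}
Since $\cE(z,z)=Q(z,z)+\int z^2d\rho$, inequalities (\ref{up}) and (\ref{low}) yield
\begin{equation}\label{energy}
\cE(z,z)+\int z^2d\rho\le C\int_\Omega(z^2+sz)\,dx\qquad\mbox{for }s\ge s_0 .
\end{equation}

(iii) {\it Iteration.} Let $E_s=\{x\in\Omega:z_s(x)>0\}$. On this set $\eta>s$, so
$|E_s|\le Cs^{-2}$ by (\ref{eta2}). For large $s$, (\ref{FK}) and (\ref{energy}) give
\[
\int_\Omega z_s^2\,dx\le C|E_s|^{1/n}\int_\Omega(z_s^2+sz_s)\,dx .
\]
There is $s_1=s_1(n,r,R)\ge s_0$ such that, for $s\ge s_1$, this inequality holds and its quadratic term on the
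right can be absorbed by the left-hand side. Then
\[
\Big(\int_\Omega z_s\,dx\Big)^2\le|E_s|\int_\Omega z_s^2\,dx\le Cs\,|E_s|^{1+1/n}\int_\Omega z_s\,dx .
\]
If $s'>s$, then $z_s\ge s'-s$ on $E_{s'}$. Thus
\[
(s'-s)\,|E_{s'}|\le Cs\,|E_s|^{1+1/n}\qquad\mbox{for }s'>s\ge s_1 .
\]
Take $S\ge s_1$, and let $a_j$ be the volume of $E_s$ for $s=(2-2^{-j})S$, $j=0,1,\dots$ We have
$a_{j+1}\le C_12^ja_j^{1+1/n}$, with $C_1$ independent of $S$. Choose $S=S(n,r,R)$ so large that
$a_0\le C_1^{-n}2^{-n^2}$. By induction, $a_j\le2^{-nj}a_0$, and therefore $|E_{2S}|=0$.

For $s=2S$ the right-hand side of (\ref{energy}) now vanishes. Since all $m_i$ are positive, we get
$z_{2S}=0$, that is, $\eta\le2SU$. The same argument applies to $-\eta$ and $-\theta$, and
(\ref{point}) follows.
\end{proof}

By duality, we obtain an estimate for the linearized problem.

\begin{corollary}\label{C1}
Let $w\in\R^N$ and $\lambda=Dm(v)w$. If $\sum\lambda_i=0$ and $\int xw\,d\rho=0$, then
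\begin{equation}\label{lin}
\int(1+|x|)\,|w|\,d\rho\le C\sum_i|\lambda_i|\,U_i .
\end{equation}
\end{corollary}

\begin{proof}
Formula (\ref{Dm}) with $f=1$ gives $\int w\,d\rho=0$. Put $g=(1+|x|)\,{\rm sign}\,w$ and
\[
\theta(x)=g(x)-\int g\,d\rho-x\cdot\int g\,\nabla\Phi\,d\rho .
\]
By (\ref{growth}) and (\ref{mom}), a fixed positive multiple of $\theta$ satisfies the assumptions of
Lemma \ref{L4}. Hence there is a solution $\eta$ of (\ref{adj}) with $|\eta|\le CU$. By (\ref{Dm}),
\[
\int gw\,d\rho=\int\theta w\,d\rho=Q(\eta,w)=-\sum_i\lambda_i\eta_i ,
\]
which proves (\ref{lin}).
\end{proof}

\section{The case of arbitrary measures}

We first integrate (\ref{lin}) along a segment of finitely supported measures.

\begin{proposition}\label{P1}
Let $\mu,\nu\in\cM(r,R)$ have finite supports with union $\{y_1,\dots,y_N\}$, and write
$\nu-\mu=\sum\lambda_i\delta_{y_i}$. For $0<t<1$ put
\[
\mu^t=(1-t)\mu+t\nu,\qquad U_i(t)=\Phi_{\mu^t}^*(y_i)+\beta+1,\qquad\tau=\min\{t,1-t\}.
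\]
Then
\begin{equation}\label{path}
\cD(\mu,\nu)\le C\int_0^1\sum_i|\lambda_i|\,U_i(t)\,dt .
\end{equation}
If $J$ is a set of indices with $\sum_{i\in J}|\lambda_i|\le\varepsilon$, where $0<\varepsilon\le2$, then
\begin{equation}\label{tail}
\sum_{i\in J}|\lambda_i|\,U_i(t)\le C\varepsilon\log\frac4{\tau\varepsilon}\,.
\end{equation}
\end{proposition}

\begin{proof}
(i) The measure $\mu^t$ belongs to $\cM(r,R)$ and charges every $y_i$. Thus
$\Phi_{\mu^t}=\Phi_{v(t)}$ with a unique $v(t)\in\cO$. Put $d\rho_t=e^{-\Phi_{v(t)}}dx$. Consider the $C^1$ map
\[
F(v)=\Big(m(v),\ \int x\,e^{-\Phi_v}dx\Big)
\]
from $\cO$ into the $N$-dimensional space $\{m\in\R^N:\sum m_iy_i=0\}\times\R^n$. Its differential at
$v(t)$ sends $w$ to $(Dm(v(t))w,\int xw\,d\rho_t)$, and is injective by Corollary \ref{C1}. By the inverse
function theorem and the uniqueness of $\Phi_{\mu^t}$, the curve $v(t)$ is of class $C^1$ on $(0,1)$.
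Its derivative $w=v'(t)$ satisfies
\[
Dm(v(t))w=\lambda,\qquad\int xw\,d\rho_t=0 .
\]
The function $t\mapsto e^{-\Phi_{v(t)}(x)}$ is locally Lipschitz, with derivative
$w(x)e^{-\Phi_{v(t)}(x)}$ for almost all $(t,x)$. So Corollary \ref{C1} gives
\[
\cD(\mu^{t_0},\mu^{t_1})\le C\int_{t_0}^{t_1}\sum_i|\lambda_i|\,U_i(t)\,dt,\qquad0<t_0<t_1<1 .
\]
Letting $t_0\to0$, $t_1\to1$ and using (\ref{cont}), we obtain (\ref{path}).

(ii) By (\ref{U}) and (\ref{growth}), the $\mu^t$-measure of the set of points $y_i$ with $U_i(t)>s$ is at most
\[
\rho_t\{x:\ R|x|+2\beta+1>s\}\le Ce^{-cs}.
\]
Since $|\nu-\mu|\le\mu+\nu\le\mu^t/\tau$, it follows that
\[
\sum_{i\in J}|\lambda_i|\,U_i(t)\le\int_0^\infty\min\big\{\varepsilon,\ C\tau^{-1}e^{-cs}\big\}\,ds ,
\]
and this implies (\ref{tail}).
\end{proof}

To pass to general measures, we use the following discretization. Let $0<h\le1/\sqrt n$. Round
each coordinate of a point $y$ at random to one of the two adjacent points of $h{\mathbb Z}$, with the
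probabilities that preserve its mean value. Let $\mu_h$ be the law of the result when $y$ has law $\mu$.
Each point moves by at most $h\sqrt n$, the barycenter is preserved, and $\int|y\cdot e|\,d\mu$ does
not decrease, by Jensen's inequality. Thus $\mu_h\in\cM(r,R+1)$ whenever $\mu\in\cM(r,R)$, and
$\mu_h\to\mu$ weakly as $h\to0$. Since the same Markov kernel is applied to all measures, we have,
in view of (\ref{cont}),
\begin{equation}\label{disc}
\|\mu_h-\nu_h\|\le\|\mu-\nu\|,\qquad\lim_{h\to0}\cD(\mu_h,\nu_h)=\cD(\mu,\nu).
\end{equation}

We can now prove our principal result.

\begin{theorem}\label{T1}
Let $\mu,\nu\in\cM(r,R)$ and $\varepsilon=\|\mu-\nu\|>0$. Then
\begin{equation}\label{main}
\int_{\R^n}(1+|x|)\,\big|e^{-\Phi_\mu}-e^{-\Phi_\nu}\big|\,dx\le C(n,r,R)\;\varepsilon\log\frac4\varepsilon\,.
\end{equation}
For every $n\ge1$ the order in $\varepsilon$ is optimal: the class $\cM(1/\sqrt n,\,2\sqrt n)$ contains
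pairs $\mu,\nu$ with arbitrarily small $\varepsilon$ for which the left-hand side of (\ref{main}) is at least
$c\,\varepsilon\log(4/\varepsilon)$.
\end{theorem}

\begin{proof}
(i) {\it The upper bound.} Apply Proposition \ref{P1}, with $R+1$ in place of $R$, to $\mu_h$ and $\nu_h$.
By (\ref{disc}), inequality (\ref{tail}) holds for the set of all indices. Since $\log(1/\tau)$ is integrable on
$(0,1)$, we get $\cD(\mu_h,\nu_h)\le C\varepsilon\log(4/\varepsilon)$. It remains to let $h\to0$.

(ii) {\it Optimality.} For $T\ge1$ put $Z=2-e^{-T}$ and
\[
\Phi(x)=\sum_{j=1}^n|x_j|+n\log2,\qquad
\Psi(x)=\Phi(x)+(|x_1|-T)_++\log\frac Z2\,.
\]
Both functions are convex and even, and $\int e^{-\Phi}dx=\int e^{-\Psi}dx=1$. Hence $\Phi=\Phi_\mu$ and
$\Psi=\Phi_\nu$, where $\mu$ is uniform on $\{-1,1\}^n$, and $\nu$ is the symmetric product measure which differs from
$\mu$ only in that $|y_1|=2$ with probability $e^{-T}/Z$. Both measures are supported in $B_{2\sqrt n}$.
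By Jensen's inequality, the mean of $|y\cdot e|$ is at least $\max_j|e_j|\ge1/\sqrt n$ for each of them. Further,
$\varepsilon=2e^{-T}/Z$ lies between $e^{-T}$ and $2e^{-T}$.

For $|x_1|\ge T+1$ we have $e^{-\Psi}\le(2/e)\,e^{-\Phi}$. Consequently,
\[
\cD(\mu,\nu)\ge\Big(1-\frac2e\Big)(T+2)\,e^{-T-1}\ge c\,\varepsilon\log\frac4\varepsilon\,.\qedhere
\]
\end{proof}

\begin{remark}
The example uses the weight $1+|x|$. For the unweighted $L^1$ norm, (\ref{main}) of course remains true, and
the same example shows that $\varepsilon$ cannot be replaced by a higher power. We do not know whether
the logarithm is needed in that norm. Note also that (\ref{main}) says nothing about pairs of measures
which are close only in a Wasserstein distance, such as a density and its discretization.
\end{remark}

\section{The case of convex supports}

The logarithm in (\ref{main}) comes only from the growth of the weights $U_i(t)$ in (\ref{path}).
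Here we show that this growth does not occur when the densities are bounded below on convex sets.

\begin{theorem}\label{T2}
Let $\mu,\nu\in\cM(r,R)$ be absolutely continuous. Suppose that their supports $K$ and $L$ are convex,
and that their densities are at least $\kappa>0$ on $K$ and $L$, respectively. Then
\begin{equation}\label{Lip}
\int_{\R^n}(1+|x|)\,\big|e^{-\Phi_\mu}-e^{-\Phi_\nu}\big|\,dx\le C(n,r,R,\kappa)\;\|\mu-\nu\| .
\end{equation}
\end{theorem}

\begin{proof}
In this proof the constants may also depend on $\kappa$. We apply Proposition \ref{P1} to $\mu_h$ and
$\nu_h$ and keep its notation. Fix $t\in(0,1)$ and put $u=\Phi_{\mu^t}^*$. This convex function is finite on the
convex hull of the points $y_i$, which contains $K$ and $L$. By (\ref{growth}), $u(0)\le\beta$.

(i) {\it A bound for the slopes of $u$.} Let $B(y,d)\subset K$, where $d\ge8h\sqrt n$, and let
$x\ne0$ be a subgradient of $u$ at $y$. Consider the ball
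\[
B'=B\Big(y+\frac{d}{2}\,\frac{x}{|x|},\ \frac d4\Big).
\]
If $y_i\in B'$ and $x'\in V_i$, then $x'$ is a subgradient of $u$ at $y_i$. By monotonicity,
\[
\frac{3d}4\,|x'|\ge x'\cdot(y_i-y)\ge x\cdot(y_i-y)\ge\frac d4\,|x| .
\]
The ball concentric with $B'$ of radius $d/8$ lies in $K$, and its points are rounded into $B'$. Therefore
\begin{equation}\label{slope}
c\,\tau d^{\,n}\le\mu^t(B')\le\rho_t\{x':\ |x'|\ge|x|/3\}\le Ce^{-c|x|}.
\end{equation}

(ii) {\it A bound for $u$.} For every unit vector $e$ we have
$\max_Ky\cdot e\ge\int(y\cdot e)_+d\mu\ge r/2$. So $K\supset B_{r/2}$, and
$B(sy,(1-s)r/2)\subset K$ for $y\in K$ and $0\le s<1$. Put $s_h=1-16h\sqrt n/r$, assuming that $h$ is small.
For $0\le s\le s_h$, (\ref{slope}) shows that every subgradient $x$ of $u$ at $sy$ satisfies
\[
|x|\le C\log\frac2{\tau(1-s)}\,.
\]
Integration in $s$ gives $u\le C\log(2/\tau)$ on $s_hK$. The same bound holds on $s_hL$.

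(iii) {\it Conclusion.} Let $J$ be the set of those $i$ for which $y_i\notin s_hK\cup s_hL$.
Since $\mu(\partial K)=\nu(\partial L)=0$,
\[
\sum_{i\in J}|\lambda_i|\le\mu_h(\R^n\setminus s_hK)+\nu_h(\R^n\setminus s_hL)\to0\qquad\mbox{as }h\to0 .
\]
In (\ref{path}) we estimate the terms with $i\in J$ by (\ref{tail}), and the remaining terms by part (ii). This gives
\[
\cD(\mu_h,\nu_h)\le C\,\|\mu-\nu\|\int_0^1\log\frac2\tau\,dt+o(1),
\]
and (\ref{Lip}) follows from (\ref{disc}).
\end{proof}

Let $\mu_K$ be the uniform probability measure on a convex body $K$ with barycenter at the origin. Then
$\Phi_K=\Phi_{\mu_K}$ is the smooth solution of (\ref{KE}) constructed in \cite{BB}.

\begin{corollary}\label{C2}
Let $K$ and $L$ be convex bodies with barycenters at the origin, which contain $B_r$ and are contained in $B_R$. Then
\begin{equation}\label{bodies}
\cD(\mu_K,\mu_L)\le C(n,r,R)\,|K\triangle L|,
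\end{equation}
and, for all $T>0$ and $k=0,1,2,\dots$,
\begin{equation}\label{Ck}
\|\Phi_K-\Phi_L\|_{C^k(B_T)}\le C(n,r,R,k,T)\,|K\triangle L| .
\end{equation}
\end{corollary}

\begin{proof}
Both measures belong to $\cM(c,R)$, their densities are at least $1/|B_R|$ on their supports, and
$\|\mu_K-\mu_L\|\le2|K\triangle L|/|K|$. So (\ref{bodies}) follows from Theorem \ref{T2}.

By (\ref{growth}), there is a level $M=M(n,r,R,T)$ such that the convex set $\{\Phi_K<M\}$ contains $B_{2T+1}$ and
lies in a ball of controlled radius. On this set the right-hand side of (\ref{KE}) is Lipschitz and is
bounded above and below by positive constants. Caffarelli's interior estimate \cite{Ca} then bounds
$D^2\Phi_K$ in a H\"older norm in a neighbourhood of $B_{2T}$. By the equation and the Schauder estimates,
$(D^2\Phi_K)^{-1}$ and all derivatives of $\Phi_K$ are bounded on $B_{2T}$, uniformly in $K$. The same is true for $\Phi_L$.

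The difference $\varphi=\Phi_L-\Phi_K$ satisfies
\[
\sum_{i,j}a^{ij}\,\partial_i\partial_j\varphi+\varphi=\log\frac{|L|}{|K|}\,,\qquad
(a^{ij})=\int_0^1\big(D^2\Phi_K+sD^2\varphi\big)^{-1}ds .
\]
On $B_{2T}$ this equation is uniformly elliptic, and the derivatives of its coefficients are bounded uniformly in $K$ and $L$. Hence
\[
\|\varphi\|_{C^k(B_T)}\le C(n,r,R,k,T)\,\Big(\|\varphi\|_{L^1(B_{2T})}+\Big|\log\frac{|L|}{|K|}\Big|\Big).
\]
Now (\ref{Ck}) follows from (\ref{bodies}) and (\ref{growth}).
\end{proof}

Our last assertion concerns the Wasserstein distance $W_1(\mu,\nu)$, that is, the supremum of
$\int\zeta\,d(\mu-\nu)$ over all $1$-Lipschitz functions $\zeta$.

\begin{corollary}\label{C3}
Inequalities $(\ref{bodies})$ and $(\ref{Ck})$ remain valid with $W_1(\mu_K,\mu_L)^{2/3}$ in place of $|K\triangle L|$.
\end{corollary}

\begin{proof}
Put $\omega=W_1(\mu_K,\mu_L)$. It suffices to show that $|K\triangle L|\le C\omega^{2/3}$ when
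$\delta=\omega^{1/3}$ lies in $(0,1/4)$. Let $p_K$ be the Minkowski functional of $K$, and let
\[
g=\frac{p_K^{-n-1}}{|K|}-\frac{p_L^{-n-1}}{|L|}\,,\qquad G=\{y:\ 1<|y|<2\}.
\]
The functions $p_K$ and $p_L$ are convex and $(1/r)$-Lipschitz, and they are bounded below by $|y|/R$. So the
second derivatives of $g$ are measures of total variation at most $C$ in $\{1/2<|y|<3\}$. If $k_\delta$ is a
standard even mollifier supported in $B_\delta$, then $\|g-g*k_\delta\|_{L^1(G)}\le C\delta^2$. With
$\xi=({\bf 1}_G\,{\rm sign}\,g)*k_\delta$ we thus have
\[
\int_G|g|\,dy\le\int g\,\xi\,dy+C\delta^2 .
\]
The function $\zeta(y)=|y|\int_0^\infty\xi(sy/|y|)\,s^{-2}ds$ is $(C/\delta)$-Lipschitz. In polar coordinates,
\[
\int g\,\xi\,dy=\int_{{\mathbb S}^{n-1}}g\,\zeta\,d\cH^{n-1}=(n+1)\int\zeta\,d(\mu_K-\mu_L)\le\frac{C\omega}\delta\,.
\]
Since $g$ is homogeneous, it follows that $\int_{{\mathbb S}^{n-1}}|g|\,d\cH^{n-1}\le C\omega^{2/3}$.

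Define $s>0$ by $s^{n+1}=|K|/|L|$. On the sphere, $|K|\,g$ is the difference of the $(n+1)$-th powers of the radial
functions of $K$ and $sL$. Hence $|K\triangle sL|\le C\omega^{2/3}$. Finally, $|K|-|sL|=s^n(s-1)|L|$, so
$|s-1|\le C\omega^{2/3}$, and the result follows.
\end{proof}

\begin{remark}
The linear rate in (\ref{Lip}) and (\ref{bodies}) cannot be improved at any convex body $K$. Indeed, for
$L=(1+s)K$ we have $\Phi_L(x)=\Phi_K((1+s)x)-n\log(1+s)$. Therefore
\[
\cD(\mu_K,\mu_L)\ge\int|x|\,\big(e^{-\Phi_K}-e^{-\Phi_L}\big)\,dx=\frac s{1+s}\int|x|\,e^{-\Phi_K}dx ,
\]
while $|K\triangle L|$ and $\|\mu_K-\mu_L\|$ are of order $s$ as $s\to0+$.
\end{remark}

\end{document}
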